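\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\bL{{\mathbf L}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\frc{\mathfrak{c}}
\def\frj{\mathfrak{j}}
\def\frm{\mathfrak{m}}
\def\de{\partial}
\def\ta{\widetilde{\alpha}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
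\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Minimal exponents and numerical data of resolutions]{Minimal exponents, $V$-filtrations and the numerical data of factorizing resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 14B05, 14E15, 14J17}

\begin{abstract}
The numerical data of an embedded resolution give a lower bound for the minimal exponent of a local complete intersection, but this bound depends on the resolution and can be very weak. We prove a converse: a suitable resolution determines the minimal exponent up to a factor of two. In particular, a $k$-Du Bois local complete intersection of codimension $r$ has a factorizing resolution on which every exceptional divisor has log discrepancy at least $r+k/2$ times its multiplicity.

The resolution is constructed on an arbitrary ambient variety. The estimate comes from the $V$-filtration on the higher pieces of the Hodge filtration, and we show that it has no analogue for Dirks' Bernstein-Sato polynomial on singular ambient varieties.
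\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a closed subscheme of a smooth irreducible complex variety $X$. The $V$-filtration along $Z$, restricted to the lowest piece of the Hodge filtration, is the filtration by multiplier ideals \cite{BS,BMS}. Dirks \cite{Dirks} extended this to singular $X$, with multiplier modules in place of ideals. As a result, the largest root of the Bernstein-Sato polynomial can be read off from the multiplicities and discrepancies of any log resolution.

When $Z$ is a reduced local complete intersection of pure codimension $r$, the higher Hodge pieces define a finer invariant, the \emph{minimal exponent} $\ta(Z)$ of Saito \cite{SaitoB} and Chen-Dirks-Musta\c{t}\u{a}-Olano \cite{CDMO}. It satisfies $\lct(X,Z)=\min\{\ta(Z),r\}$, and $Z$ has $k$-Du Bois singularities exactly when $\ta(Z)\geq r+k$ \cite{MPloc,CDMO}. A problem going back to Lichtin \cite{Lichtin} is to recover this invariant, too, from the numerical data of a resolution.

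One inequality is known. Assume that $Z$ is singular, and let $\pi\colon Y\to X$ be a strong factorizing resolution (Definition \ref{defi-res}). For $r=1$ this is a log resolution which is an isomorphism away from $Z_{\rm sing}$ and makes the strict transform $\widetilde Z$ smooth. Write
\[ \cI_Z\cdot\cO_Y=\cI_{\widetilde Z}\cdot\cO_Y\Big(-\sum a_iE_i\Big),\qquad K_{Y/X}=\sum k_iE_i,\qquad \lambda(\pi)=\min_i\frac{k_i+1}{a_i}.\]
Then
\begin{equation}\label{eq-known} \lambda(\pi)\leq\ta(Z), \end{equation}
by Musta\c{t}\u{a}-Popa \cite[Cor. D]{MPV} for hypersurfaces and by Chen-Dirks-Musta\c{t}\u{a} \cite{CDM} in general. If $\ta(Z)<r$, both sides equal $\lct(X,Z)$. Above $r$, however, $\lambda(\pi)$ depends on $\pi$, as Koll\'ar observed \cite[Sec. 10]{KollarPairs}. In fact, further blow-ups bring it as close to $r$ as we like, however large $\ta(Z)$ is (Example \ref{eg-bad}). Chen-Musta\c{t}\u{a} \cite{CM} discuss this difficulty and get around it by a cohomological description of the minimal exponent. We do not know of a result in the literature showing that a large minimal exponent forces \emph{some} resolution to have large $\lambda(\pi)$.

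Our main result shows that it does. Let $\|x\|\leq\frac12$ denote the distance from $x$ to the nearest integer.

\begin{thm}\label{thm-main}
Let $X$ be smooth and irreducible, and let $Z\subseteq X$ be a reduced, singular local complete intersection of pure codimension $r$ with $\ta(Z)\geq r$. Then there is a strong factorizing resolution $\pi$ of $Z$ such that
\[ \lambda(\pi)-r\ \leq\ \ta(Z)-r\ \leq\ 2\big(\lambda(\pi)-r\big)+\|\ta(Z)\|.\]
\end{thm}

There is no hypothesis on the singular locus, and the constants do not depend on the dimension or the multiplicity. The theorem places higher Du Bois singularities between two discrepancy conditions of the same shape.

\begin{cor}\label{cor-DB}
Let $Z\subseteq X$ be a reduced, singular local complete intersection of pure codimension $r$ in a smooth variety, and let $k\in\N$.
\begin{enumerate}
\item If $Z$ has $k$-Du Bois singularities, then some strong factorizing resolution satisfies $k_i+1\geq(r+\frac k2)a_i$ for all $i$.
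\item If some strong factorizing resolution satisfies $k_i+1\geq(r+k)a_i$ for all $i$, then $Z$ has $k$-Du Bois singularities.
\end{enumerate}
\end{cor}

Only the first part is new; the second restates \eqref{eq-known}.

The proof compares both the resolution and the $V$-filtration with the module
\[ \cQ={\rm coker}\big({\rm Der}_\C(\cO_X)\to\cH om(\cI_Z/\cI_Z^2,\cO_Z)\big),\]
which for smooth $X$ is the sheaf of first order deformations of $Z$. For a prime divisor $E$ over $X$, with valuation ring $\cO_E$ and uniformizer $u$, let $\sigma(E)$ be the least $\sigma\geq0$ such that $u^\sigma$ annihilates $\cQ\otimes_{\cO_X}\cO_E$. The geometric half of the argument works on any ambient variety.

\begin{thm}\label{thm-res}
Let $X$ be a reduced and irreducible variety. Let $Z\subseteq X$ be a reduced subscheme, locally defined by a regular sequence of length $r\geq 1$, with no component contained in $X_{\rm sing}$. Then $Z$ has a strong factorizing resolution such that
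\[ a_i\leq2\sigma(E_i)\quad\text{for all } i,\]
with equality whenever $E_i$ meets $\widetilde Z$.
\end{thm}

The Hodge theoretic half holds for every divisor. See Section \ref{sec-prelim} for the notation.

\begin{thm}\label{thm-V}
Let $X$ be smooth and let $Z$ be defined by a regular sequence $f_1,\dots,f_r$. If $F_qB_f\subseteq V^\gamma B_f$ for some $q\in\N$ and $\gamma\in\Q_{>0}$, then every prime divisor $E$ over $X$, of discrepancy $k_E$, satisfies
\[ k_E+1\geq\gamma\cdot\ord_E(\cI_Z)+q\cdot\sigma(E).\]
\end{thm}

For $q=0$ this is contained in \cite[Thm. 1]{BMS}. As in \cite{BMS,Dirks}, the proof rests on the bistrictness of direct images, which we apply to all Hodge pieces instead of the lowest one. The statement is in the spirit of the birational transformation rule for Hodge ideals in \cite{MPH}.

\begin{rmk}\label{rmk-CKM}
For a hypersurface $f=0$ with Jacobian ideal $J_f$, the resolution we construct has $\lambda(\pi)=\lct(f,J_f^2)$. This threshold was studied by Cluckers-Koll\'ar-Musta\c{t}\u{a} \cite{CKM}, who proved $\lct(f,J_f^2)\leq\ta(Z)$; their inequality thus becomes a case of \eqref{eq-known}. The idea that a function is trivial modulo the square of its Jacobian ideal is Tougeron's \cite{Tougeron}. It underlies \cite{CKM} as well as our proof of Theorem \ref{thm-res}.
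\end{rmk}

Since the conclusion of Theorem \ref{thm-main} is geometric, it applies directly to motivic invariants. Let $Z_{\rm mot}(T)$ be the motivic zeta function of $\cI_Z$, with coefficients in $K_0({\rm Var}_\C)[\bL^{-1}]$, and put $T=\bL^{-s}$.

\begin{cor}\label{cor-zeta}
If $Z$ is as in Corollary \ref{cor-DB} and has $k$-Du Bois singularities, then $(1-\bL^{-r}T)Z_{\rm mot}(T)$ is a polynomial divided by a product of factors $1-\bL^{-\nu}T^N$ with $\nu/N\geq r+\frac k2$.
\end{cor}

As $-r$ is a root of the Bernstein-Sato polynomial of $\cI_Z$, the strong monodromy conjecture therefore holds for $Z$ in the range $s>-r-\frac k2$. For Igusa zeta functions of hypersurfaces, the range $s>-\lct(f,J_f^2)$ was treated in \cite{CKM}.

\begin{rmk}
Theorem \ref{thm-main} falls short of an exact formula: we do not know whether some $\pi$ always satisfies $\lambda(\pi)=\ta(Z)$. The factor $2$ cannot be improved for our construction (Example \ref{eg-cone}). Smoothness of $X$ cannot be dropped either. For the polynomial $b_{(X,f)}(s)$ of \cite{Dirks}, no bound of this kind holds, even on hypersurfaces with an isolated rational singularity (Example \ref{eg-singular}).
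\end{rmk}

\medskip
\noindent\textbf{Outline.} Section \ref{sec-prelim} collects the facts we need about resolutions, the module $\cQ$ and $V$-filtrations. In Section \ref{sec-proofs} we prove Theorems \ref{thm-res} and \ref{thm-V} and deduce the remaining statements. Section \ref{sec-examples} gives the examples mentioned above.

\section{Preliminaries}\label{sec-prelim}

All varieties are complex. For background on $\cD$-modules see \cite{HTT}, and for Hodge modules see \cite{SaitoMHP,SaitoMHM}.

\subsection{Factorizing resolutions and vector fields}
Let $X$ and $Z$ be as in Theorem \ref{thm-res}, and put $\Sigma=X_{\rm sing}\cup Z_{\rm sing}$. For smooth $X$, the following notion and the existence of such resolutions are due to Bravo-Villamayor \cite{BV}.

\begin{defi}\label{defi-res}
A \emph{strong factorizing resolution} of $Z$ is a projective birational morphism $\pi\colon Y\to X$, with $Y$ smooth, such that:
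\begin{enumerate}
\item $\pi$ is an isomorphism over $X\setminus\Sigma$, and $\pi^{-1}(\Sigma)=\bigcup E_i$ is an SNC divisor;
\item the strict transform $\widetilde Z$ is smooth and has simple normal crossings with $\bigcup E_i$;
\item $\cI_Z\cdot\cO_Y=\cI_{\widetilde Z}\cdot\cO_Y(-\sum a_iE_i)$ for some $a_i\in\N$.
\end{enumerate}
\end{defi}

Necessarily $a_i=\ord_{E_i}(\cI_Z)$. We will obtain conditions (2) and (3) from vector fields. By two theorems of Seidenberg \cite{Sei66,Sei67}, a $\C$-derivation of a finitely generated $\C$-domain preserves both the normalization and the ideal of the singular locus. Vector fields also lift to the functorial resolutions of \cite[Ch. 3]{KollarRes}:

\begin{prop}[{\cite[Cor. 4.7]{GKK}}]\label{prop-lift}
Let $X'$ be a normal variety, and let $H$ be the support of an effective Cartier divisor such that $X'\setminus H$ is smooth. Let $\rho\colon Y\to X'$ be the functorial log resolution of $(X',H)$, which is projective and an isomorphism over $X'\setminus H$. Then every vector field on an open set $U\subseteq X'$ which is tangent to $H$ lifts to a section of $\cT_Y(-\log\rho^{-1}(H))$ on $\rho^{-1}(U)$.
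\end{prop}

In \emph{loc. cit.} this is phrased as the reflexivity of $\rho_*\cT_Y(-\log\rho^{-1}(H))$.

\subsection{The module $\cQ$}
Locally, let $f_1,\dots,f_r$ generate $\cI_Z$ and let $\de_1,\dots,\de_m$ generate ${\rm Der}_\C(\cO_X)$. As an $\cO_X$-module, $\cQ$ is the cokernel of the following matrix with $r$ rows:
\[ P=\big(\,(\de_jf_i)_{i,j}\ \big|\ f_1\,{\rm Id}_r\ \big|\ \cdots\ \big|\ f_r\,{\rm Id}_r\,\big).\]
Let $\frj_k$ be the ideal of $k\times k$ minors of $P$, with $\frj_0=\cO_X$. These are Fitting ideals of $\cQ$, so they are globally defined. They are non-zero and decrease with $k$ for $0\leq k\leq r$, and $V(\frj_r)=\Supp\cQ$. By the Jacobian criterion, $\Sigma=X_{\rm sing}\cup\Supp\cQ$. Expanding determinants gives, for $1\leq k\leq r$,
\begin{equation}\label{eq-minors}
\de_j(\frj_k)\subseteq\frj_{k-1},\qquad \frj_k\subseteq\big(k\times k\text{ minors of }(\de_jf_i)\big)+\cI_Z\cdot\frj_{k-1}.
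\end{equation}

Let $E$ be a prime divisor over $X$, with uniformizer $u$. The Smith normal form of $P$ over $\cO_E$ has diagonal entries $u^{e_1},\dots,u^{e_r}$, where
\begin{equation}\label{eq-Smith}
e_k=\ord_E(\frj_k)-\ord_E(\frj_{k-1}),\qquad 0\leq e_1\leq\dots\leq e_r=\sigma(E)\leq\ord_E(\cI_Z).
\end{equation}
The last row of the Smith form provides $y=(y_1,\dots,y_r)\in\cO_E^r$, with some $y_i$ a unit, such that
\begin{equation}\label{eq-y}
\ord_E\Big(\sum_iy_i\,\de_jf_i\Big)\geq\sigma(E)\quad\text{for all }j.
\end{equation}

\subsection{$V$-filtrations and the minimal exponent}
Now let $X$ be smooth, and let $f=(f_1,\dots,f_r)$ be regular functions. The direct image of $\cO_X$ by the graph embedding $X\to X\times\A^r_t$ is
\[ B_f=\bigoplus_{\beta\in\N^r}\cO_X\de_t^\beta\delta,\qquad F_qB_f=\bigoplus_{|\beta|\leq q}\cO_X\de_t^\beta\delta,\]
where we shift the Hodge filtration to start at $0$. We index the $V$-filtration along $t=0$ as in \cite{BMS}. Thus $t_iV^\gamma\subseteq V^{\gamma+1}$, and $\theta-\gamma+r$ is nilpotent on ${\rm Gr}_V^\gamma$, where $\theta=\sum t_i\de_{t_i}$. We write $F_qV^\gamma=F_q\cap V^\gamma$.

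Suppose that $f$ is a regular sequence defining $Z$. Then $\ta(Z)\geq r$ if and only if $\delta\in V^rB_f$, and in that case, by the definition in \cite{CDMO},
\[ \ta(Z)=\sup\{q+\gamma\mid q\in\N,\ \gamma\in(r-1,r]\cap\Q,\ F_qB_f\subseteq V^\gamma B_f\}.\]
The supremum is infinite if $Z$ is smooth, and is attained otherwise. In the global situation, one takes the minimum over an open cover.

\begin{lem}\label{lem-def}
If $\ta(Z)\geq r$ and $\ta(Z)\geq q+\gamma$, with $q\in\N$ and $\gamma\in(r-1,r]\cap\Q$, then $F_qB_f\subseteq V^\gamma B_f$.
\end{lem}
\begin{proof}
We have $F_{q'}B_f\subseteq V^{\gamma'}B_f$ for some $q'\in\N$ and $\gamma'\in(r-1,r]$ with $q'+\gamma'\geq q+\gamma$. If $q'=q$ we are done. Otherwise $q'>q$. For $m\in F_qB_f$ we then have $\de_{t_i}m\in V^{>r-1}$, so $\theta m\in V^{>r}$. Since $\theta$ is invertible on ${\rm Gr}_V^\mu$ for $\mu<r$, it follows that $m\in V^r$.
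\end{proof}

For direct images we use the corresponding right module
\[ M_f=\omega_X\otimes B_f=\bigoplus_\beta\omega_X\de_t^\beta,\]
with filtrations $\omega_X\otimes F_q$ and $\omega_X\otimes V^\gamma$. For $m=\sum\eta_\beta\de_t^\beta\in F_qM_f$, let
\[ [m]_q=\sum_{|\beta|=q}\eta_\beta\tau^\beta\in\omega_X[\tau_1,\dots,\tau_r]\]
be its symbol. If $\de_j$ is a coordinate vector field on $X$, then
\begin{equation}\label{eq-symbol}
[m\cdot\de_j]_{q+1}=-\ell_j\cdot[m]_q,\qquad\text{where }\ell_j=\sum_i(\de_jf_i)\tau_i.
\end{equation}

\begin{eg}\label{eg-monomial}
Let $f=u^a$ on $\A^1_u$, with $a\geq1$. For $\gamma>0$, put $c=\lceil\gamma a\rceil$. Then $V^\gamma B_f=\cD_{\A^1}\cdot u^{c-1}\delta$ by \cite[(3.5.1)]{SaitoMHM}, so it is spanned by the elements $\de_u^k(u^i\delta)$ with $i\geq c-1$ and $k\geq0$.

Under the usual embedding $B_f\subseteq\C[u^{\pm1},s]u^{as}$, the filtration $F$ becomes the filtration by degree in $s$, and $\de_u^k(u^i\delta)$ becomes $u^{i-k}u^{as}$ times a polynomial in $s$ of degree exactly $k$. For a fixed value of $i-k$ these degrees are distinct. Hence $F_jV^\gamma B_f$ is spanned by the elements with $k\leq j$, and the coefficient of $\de_t^j\delta$ in any of its sections is divisible by $u^{c-1+j(a-1)}$.

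Both filtrations commute with smooth pullback. So the same divisibility holds for $f=u^a$ whenever $u\colon W\to\A^1$ is smooth.
\end{eg}

Finally, we state the bistrictness theorem in the form we will use.

\begin{prop}[{\cite[Prop. 3.2]{BMS}}]\label{prop-bistrict}
Let $\overline Y$ be smooth and projective, let $X$ be smooth and affine, and let $p\colon\overline Y\times X\times\A^r_t\to X\times\A^r_t$ be the projection. Let $(\cN,F)$ be a filtered right $\cD$-module underlying a mixed Hodge module on the source, with its $V$-filtration along $t=0$. Filter the relative Spencer complex $\cC^{-i}=\cN\otimes\bigwedge^i\cT_{\overline Y}$ by
\[ F_q\cC^{-i}=F_{q-i}\cN\otimes\textstyle\bigwedge^i\cT_{\overline Y},\qquad V^\gamma\cC^{-i}=V^\gamma\cN\otimes\bigwedge^i\cT_{\overline Y}.\]
Then $p_+\cN=Rp_*\cC^\bullet$ is bistrict, and $V$ induces the $V$-filtration on its cohomology. In particular, every global section of $F_qV^\gamma\cH^0p_+\cN$ lifts to the hypercohomology group $\mathbb H^0(F_qV^\gamma\cC^\bullet)$.
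\end{prop}

\section{Proofs}\label{sec-proofs}

We begin with the resolution. The plan is to stop blowing up as soon as there are vector fields transverse to $Z$. The model reached at that point is singular, but the vector fields guarantee that resolving it functorially also resolves $Z$.

\begin{proof}[Proof of Theorem \ref{thm-res}]
\emph{Step 1: the model.} Let $\frc$ be the ideal of $X_{\rm sing}$, and let $X_1\to X$ be the normalized blow-up of $\frc\cdot\frj_1\cdots\frj_r$. Each factor becomes invertible, say
\[ \frc\cdot\cO_{X_1}=\cO_{X_1}(-C),\qquad\frj_k\cdot\cO_{X_1}=\cO_{X_1}(-D_k).\]
Put $S_k=D_k-D_{k-1}$ and $S=S_r$. By \eqref{eq-Smith} and normality, these are effective Cartier divisors with $S_k\leq S$. Moreover $\Supp S=\Supp D_r$, and $\ord_E(S)=\sigma(E)$ for every divisor $E$ over $X$.

Let $X_2\to X_1$ be the normalized blow-up of $\cI_Z\cO_{X_1}+\cO_{X_1}(-2S)$. We keep the same names for pulled back divisors. Define a divisor $G$ and an ideal $\cI'$ on $X_2$ by
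\[ \cI_Z\cO_{X_2}+\cO_{X_2}(-2S)=\cO_{X_2}(-G),\qquad\cI_Z\cO_{X_2}=\cI'\cdot\cO_{X_2}(-G),\]
and let $Z'=V(\cI')$. Then $\cI'+\cO_{X_2}(G-2S)=\cO_{X_2}$, so
\begin{equation}\label{eq-G}
0\leq G\leq2S,\quad\text{and }G=2S\text{ in a neighborhood of }Z'.
\end{equation}
The preimage of $\Sigma$ in $X_2$ is $H=\Supp(C+S)$, and $X_2\setminus H\cong X\setminus\Sigma$.

\smallskip
\emph{Step 2: a chart.} Fix $z\in Z'$. Let $\Spec R\subseteq X$ be an affine neighborhood of its image on which we have generators $f_i$ and $\de_j$ as in Section \ref{sec-prelim}. Let $\frm$ be the maximal ideal of $\cO=\cO_{X_2,z}$. By \eqref{eq-G} we have $\cI_Z\cO\subseteq\frm\cdot\cO(-2S)$. Since $S_k\leq S$, this gives
\[ \cI_Z\frj_{k-1}\cO\subseteq\frm\cdot\frj_k\cO.\]
By \eqref{eq-minors}, the principal ideal $\frj_k\cO$ is therefore generated by some $k\times k$ minor $\Delta_k$ of the Jacobian matrix $(\de_jf_i)$. Put $\Delta_0=1$, choose $c\in\frc$ generating $\frc\cO$, and set
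\[ u_k=\frac{\Delta_k}{\Delta_{k-1}},\qquad u=u_r,\qquad s_i=\frac{f_i}{u^2}.\]
Consider the finitely generated subalgebra
\[ A=R\Big[\frac{\frc}{c},\ \frac{\frj_k}{\Delta_k},\ \frac{u}{u_k},\ s_i\ \Big|\ 1\leq i,k\leq r\Big]\]
of the function field, with normalization $\overline A$.

The normalization $A_1$ of $R[\frc/c,\frj_1/\Delta_1,\dots,\frj_r/\Delta_r]$ defines an affine chart of $X_1$ containing the image of $z$. On this chart $u_k$ is an equation of $S_k$, so $u/u_k\in A_1$. Thus $\overline A$ is also the normalization of $A_1[s_1,\dots,s_r]$. By \eqref{eq-G}, $U=\Spec\overline A$ is an open neighborhood of $z$ in $X_2$. On $U$ we have $\cI'=(s_1,\dots,s_r)$, and $H$ is the zero set of $cu$.

\smallskip
\emph{Step 3: transverse vector fields.} Renumber the $\de_j$ so that $\Delta_r=\det(\de_jf_i)_{1\leq i,j\leq r}$. Let $(b_{jl})$ be the adjugate of this matrix, so that $b_{jl}\in\frj_{r-1}$. Define derivations of the function field by
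\[ \xi_l=\sum_{j=1}^r\frac{b_{jl}}{\Delta_{r-1}}\,u\,\de_j\qquad(1\leq l\leq r).\]
They satisfy $\xi_l(f_i)=u^2\delta_{il}$. We claim that $\xi_l(A)\subseteq A$.

Note that $u=\Delta_1\cdot(u/u_1)\in A$, and that $\xi_l$ is an $A$-linear combination of the derivations $u\de_j$. We have $u\de_j(R)\subseteq A$, and $u\de_j(\frc)\subseteq u\frc\subseteq cA$. By \eqref{eq-minors}, we also have
\[ u\de_j(\frj_k)\subseteq u\,\frj_{k-1}=\Delta_k\cdot\frac{u}{u_k}\cdot\frac{\frj_{k-1}}{\Delta_{k-1}}\subseteq\Delta_kA.\]
Hence
\[ \xi_l(R)\subseteq A,\qquad\xi_l(\frc)\subseteq cA,\qquad\xi_l(\frj_k)\subseteq\Delta_kA.\]
In particular, $\xi_l(w)/w\in A$ for every Laurent monomial $w$ in $c,\Delta_1,\dots,\Delta_r$, such as $u$, $cu$ or $u/u_k$. By the quotient rule, $\xi_l$ maps $\frc/c$, $\frj_k/\Delta_k$ and $u/u_k$ into $A$. For the remaining generators,
\begin{equation}\label{eq-transverse}
\xi_l(s_i)=\delta_{il}-2s_i\frac{\xi_l(u)}{u}\in A.
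\end{equation}
This proves the claim.

By Seidenberg's theorem, each $\xi_l$ is a vector field on $U$. It preserves the ideal $(cu)$, hence also its radical, and so it is tangent to $H$.

\smallskip
\emph{Step 4: the resolution.} Let $\rho\colon Y\to X_2$ be the functorial log resolution of $(X_2,H)$. The composition $\pi\colon Y\to X$ is projective and satisfies condition (1) of Definition \ref{defi-res}, with $\bigcup E_i=\rho^{-1}(H)$.

Let $\widetilde z$ be a closed point of $\rho^{-1}(Z')$, and apply Steps 2 and 3 to $z=\rho(\widetilde z)$. Let $v_1,\dots,v_e$ be local equations of the divisors $E_i$ through $\widetilde z$. By Proposition \ref{prop-lift}, the $\xi_l$ lift to logarithmic vector fields near $\widetilde z$. Together with \eqref{eq-transverse}, this shows that at the point $\widetilde z$,
\[ \xi_l(v_j)=0\quad\text{and}\quad\xi_l(s_i)=\delta_{il}.\]
The differentials $dv_j$ are linearly independent at $\widetilde z$. It follows that $s_1,\dots,s_r,v_1,\dots,v_e$ are part of a system of local coordinates.

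Thus $\cI'\cO_Y$ defines a smooth subvariety of codimension $r$, which has simple normal crossings with $\bigcup E_i$ and has no component inside it. This subvariety agrees with $Z$ over $X\setminus\Sigma$, so it is $\widetilde Z$. We conclude that
\[ \cI_Z\cO_Y=\cI_{\widetilde Z}\cdot\cO_Y(-\rho^*G).\]
So $\pi$ is a strong factorizing resolution with $a_i=\ord_{E_i}(G)$, and the assertions about $a_i$ follow from \eqref{eq-G}.
\end{proof}

For $X$ smooth and $r=1$ we have $\frj_1=(f,J_f)$, so $\cO_Y(-\rho^*G)=(f,J_f^2)\cO_Y$. This justifies the equality $\lambda(\pi)=\lct(f,J_f^2)$ in Remark \ref{rmk-CKM}.

\medskip
We turn to Theorem \ref{thm-V}. The statement is local near the center of $E$, so we assume that $X$ is affine, with algebraic coordinates $x_1,\dots,x_n$ and vector fields $\de_1,\dots,\de_n$. Choose a projective birational morphism $\varphi\colon Y\to X$, with $Y$ smooth, on which $E$ is a divisor. Put $g=f\circ\varphi$. We regard both $M_f$ and $M_g$ as contained in their common stalk at the generic point, on which the $\de_j$ act.

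\begin{lem}\label{lem-push}
Let $W\subseteq Y$ be a non-empty affine open set. Every global section $m$ of $F_qV^\gamma M_f$ can be written at the generic point as
\[ m=\sum_{|\alpha|\leq q}m_\alpha\cdot\de_1^{\alpha_1}\cdots\de_n^{\alpha_n},\qquad m_\alpha\in\Gamma(W,F_{q-|\alpha|}V^\gamma M_g).\]
\end{lem}
\begin{proof}
Let $\overline Y$ be a smooth projective compactification of $Y$. Since $\varphi$ is proper, its graph $i\colon Y\to\overline Y\times X$ is a closed embedding. The module $\cN=(i\times{\rm id})_+M_g$ underlies a pure Hodge module. By the standard description of closed embeddings (see \cite[Sec. 2]{Dirks}),
\[ \cN=\bigoplus_{\alpha\in\N^n}M_g\otimes\de^\alpha,\qquad F_qV^\gamma\cN=\bigoplus_{|\alpha|\leq q}F_{q-|\alpha|}V^\gamma M_g\otimes\de^\alpha.\]

By the decomposition by strict support \cite{SaitoMHP}, $M_f$ is a filtered direct summand of $\cH^0p_+\cN=\cH^0(\varphi\times{\rm id})_+M_g$. The two modules coincide over the open set $X^\circ\subseteq X$ where $\varphi$ is an isomorphism. Morphisms of $\cD$-modules respect $V$-filtrations, so $m$ is a section of $F_qV^\gamma\cH^0p_+\cN$. By Proposition \ref{prop-bistrict}, it lifts to $\mathbb H^0(F_qV^\gamma\cC^\bullet)$.

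Restrict this lift to the affine open set $W\times X\times\A^r$. The terms of the complex are quasi-coherent and lie in non-positive degrees. Hence the restricted class is represented by a section $\sum m_\alpha\otimes\de^\alpha$ of $F_qV^\gamma\cN$. Over $X^\circ$, the identification of $\cH^0p_+\cN$ with $M_f$ sends $m_\alpha\otimes\de^\alpha$ to $m_\alpha\cdot\de^\alpha$. Restricting to the generic point gives the formula.
\end{proof}

Let $a=\ord_E(\cI_Z)$ and $\sigma=\sigma(E)$. For a rational top form $\eta$, write $\nu(\eta)=\ord_E(\eta)+1$, where the order is taken in $\omega_Y$. Thus $\nu(dx)=k_E+1$ for $dx=dx_1\wedge\dots\wedge dx_n$. Fix $y\in\cO_E^r$ as in \eqref{eq-y}. Substituting $\tau=y$ in a symbol gives a rational top form.

\begin{lem}\label{lem-local}
Assume $a\geq1$. If $m$ is a section of $F_jV^\gamma M_g$ at the generic point of $E$, with $\gamma>0$, then
\[ \nu\big([m]_j(y)\big)\geq\gamma a+j\sigma.\]
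\end{lem}
\begin{proof}
Shrink $Y$ around the generic point of $E$. We may then assume that $E$ is defined by a smooth function $u\colon Y\to\A^1$, and that $g_i=u^ah_{i1}$ for an invertible matrix $h=(h_{ik})$ of regular functions.

The automorphism $t=h\cdot t'$ of $Y\times\A^r$ preserves the zero section, and takes the graph of $g'=(u^a,0,\dots,0)$ to the graph of $g$. It therefore identifies $(M_{g'},F,V)$ with $(M_g,F,V)$. On symbols it is the substitution $\tau'_k=\sum_ih_{ik}\tau_i$. By \cite[(2.2.1), (2.3.1)]{BMS},
\[ F_jV^\gamma M_{g'}=\bigoplus_{b=(b_2,\dots,b_r)}\big(F_{j-|b|}V^{\gamma+|b|}M_{u^a}\big)\,\de_{t_2'}^{b_2}\cdots\de_{t_r'}^{b_r}.\]
By Example \ref{eg-monomial}, $[m]_j$ is thus a sum of terms of the form
\[ \eta\cdot(u^{a-1}\tau_1')^{j-|b|}\,(u^a\tau_2')^{b_2}\cdots(u^a\tau_r')^{b_r},\qquad\nu(\eta)\geq\gamma a.\]

It remains to see that each of the $j$ linear factors has order at least $\sigma$ at $\tau=y$. For $u^a\tau_k'$ this holds because $a\geq\sigma$. For $u^{a-1}\tau_1'$, choose a local vector field $\zeta$ on $Y$ with $\zeta(u)=1$. Then
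\[ a\,u^{a-1}\tau_1'(y)=\sum_iy_i\,\zeta(g_i)-u^a\sum_iy_i\,\zeta(h_{i1}).\]
We have $\zeta=\sum_l\zeta(x_l)\de_l$, and the coefficients $\zeta(x_l)$ lie in $\cO_E$. So the first sum has order at least $\sigma$ by \eqref{eq-y}. The second term has order at least $a\geq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-V}]
If $a=0$, then $\sigma=0$ and there is nothing to prove, so assume $a\geq1$. Choose $i$ such that $y_i$ is a unit. By hypothesis, $m=dx\,\de_{t_i}^q$ lies in $F_qV^\gamma M_f$. Apply Lemma \ref{lem-push} to $m$, with $W$ containing the generic point of $E$. Taking symbols of degree $q$ by \eqref{eq-symbol} and substituting $\tau=y$, we get
\[ y_i^q\,dx=\sum_{|\alpha|\leq q}(-1)^{|\alpha|}\,[m_\alpha]_{q-|\alpha|}(y)\cdot\ell_1(y)^{\alpha_1}\cdots\ell_n(y)^{\alpha_n}.\]
The left side has $\nu=k_E+1$. By Lemma \ref{lem-local} and \eqref{eq-y}, every term on the right has
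\[ \nu\geq\gamma a+(q-|\alpha|)\sigma+|\alpha|\sigma=\gamma a+q\sigma.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\pi$ be the resolution given by Theorem \ref{thm-res}. The first inequality is \eqref{eq-known}.

Suppose that $\ta(Z)\geq q+\gamma$, with $q\in\N$ and $\gamma\in(r-1,r]\cap\Q$. Apply Lemma \ref{lem-def} and Theorem \ref{thm-V} near the center of $E_i$. Since $\sigma(E_i)\geq a_i/2$, we obtain
\begin{equation}\label{eq-final}
k_i+1\geq\gamma a_i+q\sigma(E_i)\geq\Big(\gamma+\frac q2\Big)a_i\quad\text{for all }i.
\end{equation}

Write $\ta(Z)=r+k+\beta$, with $k\in\N$ and $0\leq\beta<1$. Taking $(q,\gamma)=(k,r)$ in \eqref{eq-final} gives
\[ 2(\lambda(\pi)-r)\geq k=\ta(Z)-r-\beta.\]
If $\beta>0$, we may also take $(q,\gamma)=(k+1,r-1+\beta)$, which gives
\[ 2(\lambda(\pi)-r)\geq k-1+2\beta=\ta(Z)-r-(1-\beta).\]
As $\|\ta(Z)\|=\min\{\beta,1-\beta\}$, this is the second inequality.
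\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-DB}]
Recall that $Z$ is $k$-Du Bois if and only if $\ta(Z)\geq r+k$. The first part is then \eqref{eq-final} with $(q,\gamma)=(k,r)$, and the second is \eqref{eq-known}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-zeta}]
Take $\pi$ as in Corollary \ref{cor-DB}(1) and blow up $\widetilde Z$. The result is a log resolution of $\cI_Z$. The strict transform of $E_i$ has numerical data $(N,\nu)=(a_i,k_i+1)$, and the divisor over $\widetilde Z$ is smooth with $(N,\nu)=(1,r)$.

The formula of Denef-Loeser \cite{DL}, which holds for ideals with the same proof, writes $Z_{\rm mot}(T)$ as a sum over the strata of this SNC divisor. The denominator of each term has one factor $1-\bL^{-\nu}T^N$ for each component containing the stratum. At most one of these components lies over $\widetilde Z$, and the claim follows.
\end{proof}

\section{Examples}\label{sec-examples}

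The first example shows why the resolution in Theorem \ref{thm-main} has to be chosen with care.

\begin{eg}\label{eg-bad}
Let $X$ be smooth, let $\pi$ be any strong factorizing resolution, and suppose that $E_i$ meets $\widetilde Z$. Blowing up a component of $E_i\cap\widetilde Z$ gives another strong factorizing resolution. The new divisor meets the strict transform of $Z$, and it has multiplicity $a_i+1$ and log discrepancy $k_i+1+r$. After $j$ such steps we find the ratio
\[ \frac{k_i+1+jr}{a_i+j},\]
which tends to $r$.
\end{eg}

\begin{eg}
Let $Z\subseteq\A^n$ be the cone over a smooth complete intersection of $r$ quadrics, with $n\geq2r$. Let $E$ be the exceptional divisor of the blow-up of the origin. There $\frj_k$ becomes $\cO(-kE)$, so $S=E$ and $G=2E$. Hence $X_2$ is this blow-up, which is already a strong factorizing resolution, with $\lambda(\pi)=n/2$. Since $\ta(Z)\leq n/2$ by \cite{CDMO}, the first inequality of Theorem \ref{thm-main} is an equality.
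\end{eg}

\begin{eg}\label{eg-cone}
Let $f$ be homogeneous of degree $d$ on $\A^n$ with an isolated singularity, where $n>d\geq2$. Then $\ta(Z)=n/d$. On the blow-up of the origin, $(f,J_f^2)$ becomes $u^d(v,u^{d-2})$, where $u$ and $v$ are equations of the exceptional divisor and the strict transform. So the resolution of Theorem \ref{thm-res} has
\[ \lambda(\pi)=\lct(f,J_f^2)=\frac{n+d-2}{2d-2},\qquad\frac{\ta(Z)-1}{\lambda(\pi)-1}=2-\frac2d.\]
Taking $d$ large and $n$ a multiple of $d$, we see that the factor $2$ is optimal for our construction. Here a different resolution, the blow-up of the origin, attains $\ta(Z)$.
\end{eg}

We end with a singular ambient variety. The computation extends the one made for quadric cones in \cite[Sec. 4]{Dirks}.

\begin{eg}\label{eg-singular}
For $m\geq3$ and $M\geq2$, let $X\subseteq\A^{m+1}$ be defined by
\[ g=x_1^2+\dots+x_m^2-t^M,\]
and let $Z\subseteq X$ be defined by $t$. Then $X$ is Gorenstein with an isolated rational singularity, so $K_{Y/X}$ and $\lambda(\pi)$ are defined as before.

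Let $E$ be the exceptional divisor of the blow-up of the origin. It has log discrepancy $m-1$. For any strong factorizing resolution $\pi$, the center of $E$ on $Y$ lies in $\bigcup E_i$, and all $a_i\geq1$. As $(Y,\sum E_i)$ is log canonical,
\[ m-1\geq\sum_i(k_i+1)\ord_E(E_i)\geq\lambda(\pi)\sum_ia_i\ord_E(E_i)\geq\lambda(\pi).\]

On the other hand, since $X$ has rational singularities, the lowest Hodge piece of its intersection complex is generated by the class of $1/g$ in $\cH^1_X(\cO_{\A^{m+1}})$. Put $\theta=t\de_t$. Then
\[ \theta\Big(\frac1g\Big)=\frac{Mt^M}{g^2},\qquad\theta^2\Big(\frac1g\Big)=\frac{M^2t^M}{g^2}+\frac{2M^2t^{2M}}{g^3},\qquad\sum_i\de_{x_i}^2\Big(\frac1g\Big)=\frac{8-2m}{g^2}+\frac{8t^M}{g^3}.\]
With $c=M(m-2)/2$, these combine to give
\[ \theta(\theta-c)\Big(\frac1g\Big)=\frac{M^2}4\,t^M\sum_i\de_{x_i}^2\Big(\frac1g\Big)\in V^1\cD_{\A^{m+1}}\cdot\frac1g.\]
Since $s=-\theta-1$, the polynomial $b_{(X,t)}(s)$ divides $(s+1)(s+1+c)$.

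Now fix $m$ and let $M\to\infty$. The root $-1$ is at most simple, and the only other possible root tends to $-\infty$. Yet $\lambda(\pi)\leq m-1$ for every $\pi$. So although Theorem \ref{thm-res} holds on singular ambient varieties, Theorem \ref{thm-main} does not extend to them.
\end{eg}

\end{document}
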